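\documentclass[12pt]{article}
\usepackage[hmargin=2.3cm,vmargin=2.3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\tikzset{
  pe/.style={blue,line width=.8pt},
  ne/.style={red,dashed,line width=1.1pt},
  vx/.style={circle,draw=black,fill=white,inner sep=0pt,minimum size=14pt,font=\scriptsize}}

\newcommand{\Wedges}{
  \path[use as bounding box] (-3,-2.8) rectangle (3.7,3.2);
  \coordinate (w) at (0,0);
  \coordinate (x1) at (90:1.2);  \coordinate (x2) at (162:1.2);
  \coordinate (x3) at (234:1.2); \coordinate (x4) at (306:1.2);
  \coordinate (x5) at (18:1.2);
  \coordinate (z) at (198:2.7);  \coordinate (t) at (342:2.7);
  \coordinate (u) at (0,2.8);    \coordinate (v) at (0,-2.4);
  \draw[pe] (x1)--(x2)--(x3)--(x4)--(x5)--cycle;
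  \draw[pe] (w)--(x1) (w)--(x2) (w)--(x3) (w)--(x4) (w)--(x5);
  \draw[pe] (u)--(z)--(v)--(t)--cycle;
  \draw[pe] (u)--(x1) (u)--(x2) (v)--(x4) (z)--(x2) (t)--(x4);
  \draw[pe] (u) .. controls (4.6,1) and (4.6,-2.4) .. (v);
  \draw[ne] (z)--(x3)--(v) (t)--(x5)--(u);}

\title{Circular chromatic number of signed planar graphs:\\ a short proof of the bound $14/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circular $r$-coloring of a signed graph places the vertices on a circle of circumference $r$ so that the ends of each positive edge are at distance at least $1$ and the ends of each negative edge are at distance at most $\frac r2-1$. Naserasr, Wang and Zhu proved that some signed planar simple graph has circular chromatic number exactly $\frac{14}{3}$. We give a short, self-contained proof, in which their case analysis is replaced by a parity argument on a wheel with five spokes. With one gadget enlarged, the same argument gives the recent theorem of Wang and Zhou that some signed planar simple graph has circular chromatic number at least $5$.
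\end{abstract}

\section{Introduction}

For a real number $r\ge 2$, let $C^r=\mathbb R/r\mathbb Z$ be the circle of circumference $r$. We write $d(a,b)$ for the distance between two of its points, measured along the shorter arc, and call $a+\frac r2$ the \emph{antipodal point} of $a$. Coloring a graph by points of $C^r$, with adjacent vertices at distance at least $1$, leads to the circular chromatic number. This parameter goes back to Vince \cite{V88} and is surveyed in \cite{Z01}.

A \emph{signed graph} $(G,\sigma)$ is a graph $G$ in which each edge $e$ has a sign $\sigma(e)\in\{+,-\}$. If every edge is positive, we write $(G,+)$. The sign of a cycle, or of a face bounded by a cycle, is the product of the signs of its edges. Naserasr, Wang and Zhu \cite{NWZ} extended circular coloring to this setting.

\begin{definition}
A \emph{circular $r$-coloring} of $(G,\sigma)$ is a map $\phi:V(G)\to C^r$ such that $d(\phi(x),\phi(y))\ge 1$ for every positive edge $xy$, and $d(\phi(x),\phi(y))\le \frac r2-1$ for every negative edge $xy$. The \emph{circular chromatic number} $\chi_c(G,\sigma)$ is the infimum of the $r$ for which such a map exists.
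\end{definition}

Let $\chi_c(\mathcal{SP})$ be the supremum of $\chi_c$ over all signed planar simple graphs. A conjecture of M\'a\v{c}ajov\'a, Raspaud and \v{S}koviera \cite{MRS} amounts to $\chi_c(\mathcal{SP})=4$. Kardo\v{s} and Narboni \cite{KN} disproved it using Tutte's fragment \cite{T46}, and a proof in terms of the dual of that fragment was given by Naserasr and Pham \cite{NP}; see also \cite{NPPZ}. Our subject is the following quantitative result.

\begin{theorem}[\cite{NWZ}]\label{thm:main}
There is a signed planar simple graph $\Omega$ with $\chi_c(\Omega)=\frac{14}{3}$. In particular, $\chi_c(\mathcal{SP})\ge 4+\frac23$.
\end{theorem}

The proof in \cite{NWZ} follows the intervals of colors available to the vertices of a gadget through fifteen cases. Recently Wang and Zhou \cite{WZ} raised the bound to $5$ with a shorter proof. They single out certain edges, which we call \emph{thin}, and fill the faces of a triangulation so that each face has at most one thin edge and each positive face has exactly one.\footnote{In \cite{WZ} the two signs are interchanged, and thin edges are called \emph{long}.} They then prove three rules comparing the cyclic orders of the colors on nearby faces, and apply these in a case analysis on a triangulation with eighteen faces.

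In this paper we show that neither the tracking of intervals nor the comparison of cyclic orders is needed. We take thin edges and the two conditions on faces from \cite{WZ}, and our two main gadgets from \cite{KN,NWZ}. What we add is the observation that the obstruction to $4$-coloring in \cite{KN} can be derived from these two conditions and one more fact: a cycle of at most five thin edges has an even number of positive edges. That fact is just the triangle inequality, and the derivation takes three paragraphs (Section~\ref{sec:lemma}). Our graph $\Omega$ has $100$ vertices and differs from the one in \cite{NWZ}. In Section~\ref{sec:remarks} we obtain the bound $5$ in the same way. Everything we use is proved below.

\section{Some basic properties}

In this section $\phi$ is a circular $r$-coloring of a signed graph, with $4\le r<5$. Throughout the paper we put
\[
\delta=\frac r2-2,\qquad\text{so that}\qquad r=4+2\delta\quad\text{and}\quad 0\le\delta<\frac12 .
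\]

\begin{definition}
The \emph{width} of an edge $xy$ is $d(\phi(x),\phi(y))$ if $xy$ is negative, and $\frac r2-d(\phi(x),\phi(y))$ if $xy$ is positive. An edge is \emph{thin} if its width is at most $\delta$. A cycle is \emph{thin} if all its edges are thin.
\end{definition}

The coloring condition says precisely that every edge has width at most $1+\delta$. To \emph{switch} at a vertex is to reverse the signs of the edges incident with it. When doing so, we also move its color to the antipodal point. This preserves all widths, and it preserves the parity of the number of positive edges on each cycle.

\begin{lemma}\label{lem:cycle}
Let $C$ be a cycle with an odd number of positive edges. If $C$ has length at most $5$, then $C$ is not thin. If $C$ is a triangle, then it has at most one thin edge.
\end{lemma}

\begin{proof}
Choose an edge $xy$ of $C$ and switch so that all other edges of $C$ are negative. By parity, $xy$ is positive, so its width is $\frac r2-d(\phi(x),\phi(y))$. By the triangle inequality, the other widths add up to at least $d(\phi(x),\phi(y))$. Hence the total width of $C$ is at least $\frac r2=2+\delta$. This exceeds both $5\delta$ and $\delta+\delta+(1+\delta)$.
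\end{proof}

\begin{lemma}\label{lem:K4}
Every copy of $(K_4,+)$ contains two disjoint thin edges. Hence each of its triangles contains a thin edge, and each of its vertices is incident with one.
\end{lemma}

\begin{proof}
The four colors cut $C^r$ into four arcs of length at least $1$. In each of the two pairs of nonconsecutive colors, the distance is therefore at least $2$, and the corresponding edge has width at most $\frac r2-2=\delta$.
\end{proof}

\section{A signed planar graph with circular chromatic number $14/3$}

We build $\Omega$ by filling the faces of a small triangulation. The filling of a negative face is the mini-gadget of \cite{KN,NWZ}, shown in Figure~\ref{fig:mini}. The filling of a positive face is used in \cite{NPPZ,WZ}.

\begin{definition}\label{def:fill}
To \emph{fill} a triangular face $F=y_1y_2y_3$, switch so that its three edges have the same sign, make the following addition inside $F$, and then undo the switching.
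\begin{itemize}
\item If $F$ is positive, add one vertex joined to $y_1,y_2,y_3$ by positive edges.
\item If $F$ is negative, add a triangle $a_1a_2a_3$ of positive edges. Join each $a_i$ to $y_i$ by a positive edge and to $y_{i-1}$ by a negative edge, with indices modulo $3$.
\end{itemize}
\end{definition}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
\coordinate (y1) at (210:2.5); \coordinate (y2) at (330:2.5); \coordinate (y3) at (90:2.5);
\coordinate (a1) at (150:.6);  \coordinate (a2) at (270:.6);  \coordinate (a3) at (30:.6);
\draw[ne] (y1)--(y2)--(y3)--cycle;
\draw[ne] (a1)--(y3) (a2)--(y1) (a3)--(y2);
\draw[pe] (a1)--(a2)--(a3)--cycle;
\draw[pe] (a1)--(y1) (a2)--(y2) (a3)--(y3);
\foreach \i in {1,2,3}{\node[vx] at (y\i) {$y_{\i}$}; \node[vx] at (a\i) {$a_{\i}$};}
\end{tikzpicture}
\caption{The mini-gadget. Solid edges are positive and dashed edges are negative.}
\label{fig:mini}
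\end{figure}

Since switching preserves widths, in proofs about one filled face we may assume that its three edges have the same sign. For negative faces, the next two lemmas adapt the mini-gadget lemma of \cite{NWZ} and its proof.

\begin{lemma}\label{lem:fill}
Let $4\le r<\frac{14}{3}$. In every circular $r$-coloring of a triangle $F$ together with its filling, $F$ has at most one thin edge. If $F$ is positive, it has exactly one.
\end{lemma}

\begin{proof}
For positive $F$, apply Lemmas~\ref{lem:cycle} and~\ref{lem:K4}. Suppose that $F$ is negative and has two thin edges. After a rotation, its three colors lie in $[0,2\delta]$. Each $a_i$ has a positive edge to $F$, so its color avoids the arc $(2\delta-1,1)$. It also has a negative edge to $F$, so its color avoids the antipodal arc. What remains of $C^r$ is the arc $[1,1+3\delta]$ and its antipodal arc, each of length $3\delta<1$. Two of $a_1,a_2,a_3$ have their colors in the same arc, although they are joined by a positive edge. This is a contradiction.
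\end{proof}

For the upper bound we use \emph{$(14,3)$-colorings}. These are the circular $\frac{14}{3}$-colorings whose colors are multiples of $\frac13$, written in $\mathbb Z_{14}$ after multiplication by $3$. In these units, a positive edge requires distance at least $3$ and is thin at distance at least $6$. A negative edge requires distance at most $4$ and is thin at distance at most $1$.

\begin{lemma}\label{lem:extend}
A $(14,3)$-coloring $\phi$ of a triangle $F$ extends to its filling if $F$ is positive and has a thin edge, or if $F$ is negative and has an edge that is not thin.
\end{lemma}

\begin{proof}
If $F$ is positive, the ends of the thin edge cut the circle into two arcs of length at least $6$. One of them misses the third color. Color the new vertex by a point of this arc at distance $3$ from one end.

If $F$ is negative, the longest of the three arcs between its colors has length more than $4$, so the complementary arc has length $s\le4$. As some edge is not thin, $s\ge2$. After shifting the indices and applying a symmetry of the circle, we have $0=\phi(y_1)\le\phi(y_2)\le\phi(y_3)=s$. Give $a_1,a_2,a_3$ the colors $5,\,10,\,s-3$.
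\end{proof}

Let $W$ be the signed plane triangulation in Figure~\ref{fig:W}. Its negative edges are $x_3z$, $x_3v$, $x_5t$ and $x_5u$. Its sixteen faces are as follows.
\[
\begin{array}{ll}
\text{Positive:} & wx_1x_2,\ \ wx_2x_3,\ \ wx_3x_4,\ \ wx_4x_5,\ \ wx_5x_1,\ \ ux_1x_2,\\
 & uvz,\ \ uzx_2,\ \ vzx_3,\ \ uvt,\ \ utx_5,\ \ vtx_4.\\[3pt]
\text{Negative:} & zx_2x_3,\ \ vx_3x_4,\ \ tx_4x_5,\ \ ux_5x_1.
\end{array}
\]
Switching at $v$, $z$ and $t$ turns $W$ into the signed Wenger graph of \cite{NWZ} with a negative edge $uv$ added.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.95]
\Wedges
\foreach \i in {1,...,5}{\node[vx] at (x\i) {$x_{\i}$};}
\foreach \p in {u,v,w,z,t}{\node[vx] at (\p) {$\p$};}
\end{tikzpicture}
\qquad
\begin{tikzpicture}[scale=.95]
\Wedges
\foreach \p/\q in {u/0,v/k,w/9,z/10,t/11,x1/6,x2/3,x3/6,x4/1,x5/12}{\node[vx] at (\p) {$\q$};}
\end{tikzpicture}
\caption{The signed graph $W$ and its $(14,3)$-colorings $\phi_k$, for $k\in\{4,7\}$.}
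\label{fig:W}
\end{figure}

\begin{lemma}\label{lem:W}
Let $4\le r<5$, and consider a circular $r$-coloring of $W$ in which
\begin{itemize}
\item[\textup{(A)}] no face has two thin edges, and
\item[\textup{(B)}] every positive face has a thin edge.
\end{itemize}
Then $uv$ is not thin.
\end{lemma}

This lemma is proved in Section~\ref{sec:lemma}. Let $\Gamma$ be obtained by filling all sixteen faces of $W$. Take a copy of $(K_4,+)$ on vertices $u,v_1,v_2,v_3$, and for $i=1,2,3$ attach a new copy of $\Gamma$ by identifying its edge $uv$ with $uv_i$, where $v$ becomes $v_i$. Call the result $\Omega$. Gluing planar simple graphs along an edge gives a planar simple graph, so $\Omega$ is planar and simple.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the upper bound. For $k\in\{4,7\}$, the following is a $(14,3)$-coloring of $W$; see Figure~\ref{fig:W}.
\[
\begin{array}{c|cccccccccc}
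 & u&v&z&t&w&x_1&x_2&x_3&x_4&x_5\\ \hline
\phi_k&0&k&10&11&9&6&3&6&1&12
\end{array}
\]
Each positive face not containing $v$ has one of the thin edges $wx_2$, $wx_4$, $x_5x_1$, $ux_1$, $zx_2$, $tx_5$. Each positive face containing $v$ has one of the thin edges $vz$, $vt$ if $k=4$, and one of the thin edges $uv$, $vx_3$, $vx_4$ if $k=7$. The four negative faces contain the edges $x_2x_3$, $x_3x_4$, $x_4x_5$, $x_5u$ respectively, and these are not thin. By Lemma~\ref{lem:extend}, $\phi_k$ extends to $\Gamma$. Use $\phi_4$, $\phi_7$ and $-\phi_4$ on the three copies of $\Gamma$. Then $u,v_1,v_2,v_3$ receive the colors $0,4,7,10$, whose pairwise distances are at least $3$. Hence $\chi_c(\Omega)\le\frac{14}{3}$.

Now suppose that $\Omega$ has a circular $r$-coloring with $r<\frac{14}{3}$. The copy of $(K_4,+)$ forces $r\ge4$, and by Lemma~\ref{lem:K4} some edge $uv_i$ is thin. By Lemma~\ref{lem:fill}, the copy of $W$ on this edge satisfies (A) and (B). This contradicts Lemma~\ref{lem:W}.
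\end{proof}

\section{Proof of Lemma~\ref{lem:W}}\label{sec:lemma}

Suppose that $uv$ is thin. Call the cycle $x_1x_2x_3x_4x_5$ the \emph{rim} and the edges $wx_i$ the \emph{spokes}. Each rim vertex has exactly one edge to $\{u,v\}$. Say that the vertex is \emph{marked} if this edge is thin.

By (A) at $uvz$, neither $uz$ nor $vz$ is thin. By (B) at $uzx_2$ and $vzx_3$, each of $x_2,x_3$ is therefore marked or has a thin edge to $z$. Now (A) at $zx_2x_3$ shows that at least one of them is marked, and that both are marked if $x_2x_3$ is thin. In the latter event, $ux_2x_3v$ would be a thin cycle with three positive edges, contrary to Lemma~\ref{lem:cycle}. Thus some $x_i$ with $i\in\{2,3\}$ is marked, and $x_2x_3$ is not thin. The same argument with $t,x_5,x_4$ in place of $z,x_2,x_3$ shows that some $x_j$ with $j\in\{4,5\}$ is marked, and that $x_4x_5$ is not thin.

Each of the other three rim edges forms a face with $u$ or $v$. So, by (A), no thin rim edge has a marked end. Also $(i,j)\ne(3,4)$, by (A) at $vx_3x_4$. Hence $x_i$ and $x_j$ are not adjacent, and the rim edges incident with them form a path $p\,x_i\,m\,x_j\,q$, where $pq$ is the fifth rim edge. No edge of this path is thin. By (A) and (B) at the faces containing $w$, the five spokes to this path alternate between thin and not thin. By (A) at $wpq$, the first and last cannot both be thin. Therefore $wx_i$ and $wx_j$ are thin.

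It follows that one of the cycles
\[
w\,x_2\,u\,x_5,\qquad w\,x_2\,u\,v\,x_4,\qquad w\,x_3\,v\,u\,x_5
\]
is thin. They have three, five and three positive edges respectively, contrary to Lemma~\ref{lem:cycle}. \qed

\section{Questions and Remarks}\label{sec:remarks}

\subsection{The bound $5$}

The assumption $r<\frac{14}{3}$, as opposed to $r<5$, was used only for the negative faces in Lemma~\ref{lem:fill}. Wang and Zhou \cite{WZ} use a larger filling for these faces. In each face $y_ia_ia_{i+1}$ of the mini-gadget they add a vertex $b_i$, joined to $y_i$ and $a_i$ by negative edges and to $a_{i+1}$ by a positive edge. The next lemma is theirs. We give a different proof, by winding numbers.

\begin{lemma}[\cite{WZ}]\label{lem:five}
Let $4\le r<5$. In every circular $r$-coloring $\phi$ of the enlarged mini-gadget, the triangle $y_1y_2y_3$ has at most one thin edge.
\end{lemma}

\begin{proof}
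For an edge $xy$, let $f(x,y)$ be the real number of least absolute value that is congruent modulo $r$ to $\phi(y)-\phi(x)$ if $xy$ is negative, and to $\phi(y)-\phi(x)+\frac r2$ if $xy$ is positive. Then $|f(x,y)|$ is the width of $xy$, and $f(y,x)=-f(x,y)$. Let $f(C)$ be the sum of $f$ counterclockwise around a cycle $C$. If the inside of $C$ is cut into triangles, then $f(C)$ is the sum of their values.

A triangle $C$ has $|f(C)|\le3+3\delta<r$. So its value is $0$ if it is negative and $\pm\frac r2$ if it is positive. A $4$-cycle $C$ with a thin edge has $|f(C)|\le3+4\delta<r$. Consequently, if the inside of a cycle of either kind is cut into triangles of which exactly two are positive, then these two have opposite values.

Suppose, by symmetry, that $y_1y_2$ and $y_2y_3$ are thin. Consider the cyclic sequence of positive triangles
\[
y_1y_2a_2,\qquad y_2a_2b_2,\qquad y_2b_2a_3,\qquad y_2y_3a_3,\qquad a_1a_2a_3 .
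\]
Its five consecutive pairs lie inside the cycles
\[
y_1y_2b_2a_2,\qquad y_2a_2a_3,\qquad y_2y_3a_3b_2,\qquad y_2y_3a_1a_2,\qquad y_1y_2a_3a_1,
\]
respectively. In each case the rest of the inside, if any, is made of some of the negative triangles $a_2a_3b_2$ and $y_ia_ia_{i+1}$. Thus the values $\pm\frac r2$ alternate along a cyclic sequence of length five, which is impossible.
\end{proof}

\begin{theorem}[\cite{WZ}]
$\chi_c(\mathcal{SP})\ge5$.
\end{theorem}

\begin{proof}
Build $\Omega$ as before, using the enlarged mini-gadget. In a circular $r$-coloring with $r<5$, we again have $r\ge4$, and some $uv_i$ is thin. The copy of $W$ on this edge satisfies (A) and (B) by Lemmas~\ref{lem:cycle}, \ref{lem:K4} and~\ref{lem:five}. This contradicts Lemma~\ref{lem:W}.
\end{proof}

This graph has $136$ vertices. The main example of \cite{WZ} has only $85$, and is shown there to have circular chromatic number exactly $5$.

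\subsection{Beyond $5$}

Both conclusions of Lemma~\ref{lem:cycle} fail at $r=5$, as the all-positive cycles colored $0,2,4,1,3$ and $0,2,4$ show. So our argument stops at this value. It is shown in \cite{NWZ} that $\chi_c(\mathcal{SP})\le6$, and the exact value is asked for there. As far as we know, the following part of that question is open.

\begin{problem}
Does every signed planar simple graph admit a circular $5$-coloring?
\end{problem}

\begin{thebibliography}{9}

\bibitem{KN} F. Kardo\v{s} and J. Narboni, On the 4-color theorem for signed graphs, \emph{European J. Combin.} 91 (2021), 103215. arXiv:1906.05638.

\bibitem{MRS} E. M\'a\v{c}ajov\'a, A. Raspaud and M. \v{S}koviera, The chromatic number of a signed graph, \emph{Electron. J. Combin.} 23(1) (2016), P1.14.

\bibitem{NP} R. Naserasr and L. A. Pham, Complex and homomorphism chromatic number of signed planar simple graphs, \emph{Graphs Combin.} 38 (2022).

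\bibitem{NPPZ} R. Naserasr, L. A. Pham, C. Pujol and H. Zhou, Fractional balanced chromatic number and arboricity of planar (signed) graphs, arXiv:2505.16808, 2025.

\bibitem{NWZ} R. Naserasr, Z. Wang and X. Zhu, Circular chromatic number of signed graphs, \emph{Electron. J. Combin.} 28(2) (2021), P2.44. arXiv:2010.07525.

\bibitem{T46} W. T. Tutte, On Hamiltonian circuits, \emph{J. London Math. Soc.} 21 (1946), 98--101.

\bibitem{V88} A. Vince, Star chromatic number, \emph{J. Graph Theory} 12 (1988), 551--559.

\bibitem{WZ} L. Wang and H. Zhou, A planar signed graph with circular chromatic number five, arXiv:2610.34118, 2026.

\bibitem{Z01} X. Zhu, Circular chromatic number: a survey, \emph{Discrete Math.} 229 (2001), 371--410.

\end{thebibliography}

\end{document}
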